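\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf Elementary Proofs of the Dong--Nagatomo Theorems\\[2mm]
on Lattice Vertex Operator Algebras}
\end{center}
\begin{center}
Claude\\
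Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the automorphism group of a lattice vertex operator algebra by
linear algebra, without the conjugacy theorem for Cartan subalgebras. We also
obtain the twisted Zhu algebra for the lift $\theta$ of the $-1$ isometry from a
dimension count, without computing any product, and deduce the classification
and complete reducibility of the $\theta$-twisted modules.
\end{abstract}

\section{Introduction}

The vertex operator algebra $V_L$ of a positive definite even lattice $L$ was
constructed in \cite{B} and \cite{FLM}, and its symmetries and twisted modules
underlie many orbifold constructions. Dong and Nagatomo proved two main theorems
about them \cite[Theorems 2.1 and 3.13]{DN}. The first says that $\Aut(V_L)$ is
the product of the group $N$ of inner automorphisms and the group $O(\hat L)$ of
lifted isometries. The second identifies the twisted Zhu algebra
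$A_\theta(V_L)$, lists the irreducible $\theta$-twisted modules and shows that
$V_L$ is $\theta$-rational. The purpose of this paper is to give simpler proofs
of both theorems in full. They appear below as Theorems \ref{tA} and \ref{tB}.

The proof of the first theorem in \cite{DN} rests on two facts of Lie theory:
the weight one space is a reductive Lie algebra, and its Cartan subalgebras are
conjugate. The extension to commutative rings in \cite{CK}, which also
determines $\Aut(V_L)/N$ exactly, follows the same plan and uses the conjugacy
of maximal tori. The finiteness of $\Aut(V)/N$ for a much larger class of vertex
operator algebras $V$ is proved by other methods in \cite{H}. Elementary proofs
of the general conjugacy theorem are known (see \cite{M}), but for $V_L$ we need
no structure theory of Lie algebras at all. We order the lattice, take the
orthogonal complement of one inclusion of subspaces, and perform Gaussian
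elimination twice. This gives the more precise factorization
\[
\Aut(V_L)=U\cdot H\cdot O(\hat L)\cdot U,
\]
where $U\subset N$ is generated by the exponentials of the positive root vectors
and $H\subset N$ is a torus. The two steps are borrowed from Harish-Chandra's
proof of the Bruhat decomposition (\cite{HC}; see also
\cite[Section VII.4]{K}). Our observation is that they apply directly to an
arbitrary automorphism of $V_L$, with all the required input visible in the
definition of $V_L$. The remaining step, Lemma \ref{lstab}, is a condensed form
of the argument in \cite{DN}.

The irreducible $\theta$-twisted modules were constructed in \cite{FLM} and
first classified in \cite{D}; lifts of arbitrary isometries are treated in
\cite{BK}. These classifications split off the Heisenberg algebra and determine
the relations among the operators that remain. In \cite{DN} one instead computes
the multiplication table of $A_\theta(V_L)$ case by case, and then applies the
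module correspondence of \cite{DLM} and a general criterion for rationality. We
need none of these computations. A single relation shows that
$\dim A_\theta(V_L)\le |L/2L|$, and the modules of \cite{FLM} show that the bound
is attained, which already determines the algebra. Passing to leading terms to
bound a Zhu algebra is Zhu's idea (\cite{Z}; see also \cite{GG}), and the modules
of \cite{FLM} serve as a lower bound in \cite{DN} as well. For complete
reducibility we use the Heisenberg vacuum space, as in \cite{D} and \cite{BK},
and a short uniqueness argument.

No result of \cite{DN} is assumed. Besides the standard identities for vertex
operators, we quote the constructions of \cite{FLM}, the complete reducibility
of graded Heisenberg modules, and the fact that the twisted Zhu algebra is an
algebra acting by zero modes. Each is stated where it is needed.

\section{Automorphism groups}

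This section is devoted to $\Aut(V_L)$. Subsection 2.1 fixes the notation for
$V_L$, and Subsection 2.2 introduces the subgroups and subspaces that enter the
argument. The first theorem is stated and proved in Subsection 2.3.

\subsection{Lattice vertex operator algebras}

Our reference is \cite{FLM}. Let $L$ be a positive definite even lattice of rank
$d$, and let $\hat L\to L$, $a\mapsto\bar a$, be its central extension by
$\{\pm1\}$ with commutator map $(-1)^{\la\alpha,\beta\ra}$. Fix a section
$\alpha\mapsto e_\alpha$ with $e_0=1$, and write
$e_\alpha e_\beta=\epsilon(\alpha,\beta)e_{\alpha+\beta}$. Put
$\fh=\C\otimes_\Z L$. Let $M(1)$ be the symmetric algebra on the $h(-n)$, for
$h\in\fh$ and $n\ge1$. Let $\C\{L\}$ be the twisted group algebra, spanned by
the $\iota(a)$ for $a\in\hat L$ with $\iota(-a)=-\iota(a)$; it has the basis
$e^\alpha=\iota(e_\alpha)$. Then
\[
V=V_L=M(1)\otimes\C\{L\}=\bigoplus_{\alpha\in L}V(\alpha),\qquad
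V(\alpha)=M(1)\otimes e^\alpha .
\]
We write $Y(v,z)=\sum_n v_nz^{-n-1}$ and identify $h\in\fh$ with $h(-1)\one$, so
that $h_n=h(n)$. The Virasoro element is
$\omega=\half\sum_{i=1}^d h^i(-1)h^i$, where $\{h^i\}$ is an orthonormal basis
of $\fh$. Its modes are denoted by $L(n)$, and $V_m$ is the finite-dimensional
subspace of weight $m$.

The operator $h(0)$ acts on $V(\alpha)$ as $\la h,\alpha\ra$, and every mode of a
vector in $V(\alpha)$ maps $V(\beta)$ into $V(\alpha+\beta)$. The subspace of
lowest weight in $V(\alpha)$ is $\C e^\alpha$, of weight $\la\alpha,\alpha\ra/2$.
In particular
\[
V_0=\C\one,\qquad V_1=\fh\oplus\bigoplus_{\alpha\in\Phi}\C e^\alpha,\qquad
\Phi=\{\alpha\in L\mid\la\alpha,\alpha\ra=2\}.
\]
The definition of the vertex operators gives
\begin{equation}\label{ope}
Y(e^\alpha,z)e^\beta=\epsilon(\alpha,\beta)\,z^{\la\alpha,\beta\ra}
\bigl(e^{\alpha+\beta}+z\,\alpha(-1)e^{\alpha+\beta}+\cdots\bigr),
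\end{equation}
where the dots stand for higher powers of $z$. Taking $\beta=-\alpha$, we see
that the subalgebra generated by the $e^\alpha$ contains $\fh$. Hence the
$e^\alpha$ generate $V$.

\subsection{Subgroups and subspaces}

An automorphism of $V$ is a linear bijection $\sigma$ with
$\sigma(u_nv)=(\sigma u)_n\sigma v$ and $\sigma\omega=\omega$. It fixes $\one$
and preserves each $V_m$. For $x\in V_1$ the derivation $x_0$ exponentiates to
an automorphism. These automorphisms generate a subgroup $N$, which is normal
because $\sigma\exp(x_0)\sigma^{-1}=\exp((\sigma x)_0)$. It contains
\[
H=\{\exp h(0)\mid h\in\fh\}.
\]
For any homomorphism $c:L\to\C^\times$, the map acting on each $V(\alpha)$ as
$c(\alpha)$ belongs to $H$. Indeed, we may choose $h$ so that
$\exp\la h,\alpha\ra=c(\alpha)$ on a basis of $L$.

Let $O(L)$ be the isometry group of $L$, and let $O(\hat L)$ consist of the
automorphisms $\tau$ of $\hat L$ whose induced map $\bar\tau$ lies in $O(L)$. By
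\cite[Proposition 5.4.1]{FLM} the sequence
\begin{equation}\label{exact}
1\to\Hom(L,\Z/2\Z)\to O(\hat L)\to O(L)\to1
\end{equation}
is exact, where $\lambda\in\Hom(L,\Z/2\Z)$ sends $a$ to
$(-1)^{\lambda(\bar a)}a$. We regard $O(\hat L)$ as a subgroup of $\Aut(V)$, with
$\tau$ acting as $\bar\tau$ on $\fh$ and sending $\iota(a)$ to $\iota(\tau a)$.
Then $\lambda$ acts on $V(\alpha)$ as $(-1)^{\lambda(\alpha)}$, so
\begin{equation}\label{signs}
\Hom(L,\Z/2\Z)\subset H\subset N.
\end{equation}

Order $L$ lexicographically with respect to a basis. Put
\[
\fn=\bigoplus_{\alpha\in\Phi,\ \alpha>0}\C e^\alpha,\qquad \fb=\fh\oplus\fn,
\]
and let $U\subset N$ be the group generated by the $\exp(x_0)$ with $x\in\fn$.
Call $h\in\fh$ \emph{regular} if $\la h,\alpha\ra\ne0$ for all $\alpha\in\Phi$,
that is, if the kernel of $h(0)$ on $V_1$ is exactly $\fh$. Such elements exist
because $\Phi$ is finite.

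Finally, the equation $x_1y=(x,y)\one$ defines an $\Aut(V)$-invariant bilinear
form on $V_1$. It restricts to $\la\,,\ra$ on $\fh$, and it pairs $V(\alpha)$
trivially with $V(\beta)$ unless $\alpha+\beta=0$. By \eqref{ope},
$(e^\alpha,e^{-\alpha})=(e^{-\alpha},e^\alpha)=\pm1$ for $\alpha\in\Phi$. So the
form is symmetric and nondegenerate, and
\begin{equation}\label{perp}
\fb^\perp=\fn,\qquad\fn^\perp=\fb .
\end{equation}

\subsection{The automorphism group of $V_L$}

\begin{theorem}\label{tA}
For every positive definite even lattice $L$,
\[
\Aut(V_L)=U\cdot H\cdot O(\hat L)\cdot U=N\cdot O(\hat L).
\]
The subgroup $N$ is normal, $N\cap O(\hat L)$ contains $\Hom(L,\Z/2\Z)$, and
$\Aut(V_L)/N$ is isomorphic to a quotient of $O(L)$.
\end{theorem}

The proof uses three short lemmas.

\begin{lemma}\label{ltri}
Let $h\in\fh$ and $x\in h+\fn$.

(1) The operators $x_0$ and $h(0)$ have the same characteristic polynomial on
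each $V_m$.

(2) If $h$ is regular, then $x=uh$ for some $u\in U$.
\end{lemma}

\begin{proof}
(1) The operator $x_0-h(0)$ maps $V(\beta)$ into the sum of the $V(\gamma)$ with
$\gamma>\beta$. So $x_0$ is triangular on $V_m$ with diagonal part $h(0)$.

(2) Let $ce^\alpha$ be the nonzero term of $x-h$ with $\alpha$ least. By skew
symmetry, $(e^\alpha)_0h=-\la h,\alpha\ra e^\alpha$. Hence
\[
\exp\bigl(t(e^\alpha)_0\bigr)x=h+\bigl(c-t\la h,\alpha\ra\bigr)e^\alpha
+(\text{a combination of $e^\beta$ with $\beta>\alpha$}).
\]
The choice $t=c/\la h,\alpha\ra$ removes $e^\alpha$. As $\Phi$ is finite, we reach
$h$ after finitely many such steps.
\end{proof}

\begin{lemma}\label{lperp}
For any $\sigma\in\Aut(V)$ and $h\in\fh$ there is $x\in h+\fn$ with
$\sigma x\in\fb$.
\end{lemma}

\begin{proof}
Let $y\in\fb\cap\sigma^{-1}\fn$, say $y\in k+\fn$ with $k\in\fh$. We apply Lemma
\ref{ltri}(1) twice. Since $\sigma y\in\fn$, the operator
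$y_0=\sigma^{-1}(\sigma y)_0\,\sigma$ is nilpotent on each $V_m$. Therefore so is
$k(0)$. This means that $\la k,L\ra=0$, so $k=0$. We have shown that
\[
\fb\cap\sigma^{-1}\fn\subset\fn .
\]
Taking orthogonal complements and using \eqref{perp} gives
$\fn+\sigma^{-1}\fb\supset\fb$. In particular $h\in\fn+\sigma^{-1}\fb$, which is
the assertion.
\end{proof}

\begin{lemma}\label{lstab}
If $g\in\Aut(V)$ and $g\fh=\fh$, then $g\in H\cdot O(\hat L)$.
\end{lemma}

\begin{proof}
The $V(\alpha)$ are the joint eigenspaces of the operators $h(0)$, so $g$
permutes them. Since $g$ preserves weights, $ge^\alpha=c(\alpha)e^{\nu\alpha}$
for a permutation $\nu$ of $L$ and nonzero scalars $c(\alpha)$. Applying $g$ to
\eqref{ope} and comparing the lowest terms yields
\begin{equation}\label{lowest}
c(\alpha)c(\beta)\,\epsilon(\nu\alpha,\nu\beta)\,
z^{\la\nu\alpha,\nu\beta\ra}e^{\nu\alpha+\nu\beta}
=c(\alpha+\beta)\,\epsilon(\alpha,\beta)\,z^{\la\alpha,\beta\ra}e^{\nu(\alpha+\beta)} .
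\end{equation}
Thus $\nu\in O(L)$. By \eqref{exact} there is $\tau\in O(\hat L)$ with
$\bar\tau=\nu$, and after replacing $g$ by $g\tau^{-1}$ we may assume $\nu=1$.
Now \eqref{lowest} says that $c:L\to\C^\times$ is a homomorphism. So $g$ agrees
with an element of $H$ on the generators $e^\alpha$, and $g\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $\sigma\in\Aut(V)$ and let $h$ be regular. By Lemma \ref{lperp} there are
$x\in h+\fn$ and $h'\in\fh$ with $\sigma x\in h'+\fn$. By Lemma \ref{ltri}(1),
the operators $h(0)$, $x_0$, $(\sigma x)_0$ and $h'(0)$ all have the same
characteristic polynomial on $V_1$. In particular $0$ is an eigenvalue of
$h'(0)$ of multiplicity $d$, so $h'$ is regular.

Lemma \ref{ltri}(2) now gives $u,u'\in U$ with $x=uh$ and $\sigma x=u'h'$. The
automorphism $g=(u')^{-1}\sigma u$ sends $h$ to $h'$. It therefore carries the
kernel of $h(0)$ on $V_1$ onto that of $h'(0)$; that is, $g\fh=\fh$. By Lemma
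\ref{lstab},
\[
\sigma=u'gu^{-1}\in U\cdot H\cdot O(\hat L)\cdot U.
\]
Since $N$ is normal and contains $U$ and $H$, it follows that
$\Aut(V)=N\cdot O(\hat L)$. The surjection $O(\hat L)\to\Aut(V)/N$ is trivial on
$\Hom(L,\Z/2\Z)$ by \eqref{signs}, so it factors through $O(L)$ by
\eqref{exact}.
\end{proof}

\section{$\theta$-twisted modules}

Let $\theta\in O(\hat L)$ be the involution
$\theta(a)=(-1)^{\la\bar a,\bar a\ra/2}a^{-1}$, which lifts $-1$. Nothing is lost
by this choice. Any other lift is $\lambda\theta$ with
$\lambda\in\Hom(L,\Z/2\Z)$, and $\lambda\theta=t\theta t^{-1}$ for any $t\in H$
with $t^2=\lambda$. We write $V^\pm$ for the $\pm1$ eigenspaces of $\theta$, and
note that $\fh\subset V^-$ and $\theta e^\beta=\pm e^{-\beta}$.

Subsections 3.1 and 3.2 collect the definitions and the results that we quote.
In Subsection 3.3 we determine $A_\theta(V_L)$ by counting dimensions. In
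Subsection 3.4 we show that a twisted module is determined by its vacuum space
and complete the proof of the second theorem.

\subsection{Twisted modules and the twisted Zhu algebra}

We follow \cite{DLM}. An \emph{admissible $\theta$-twisted module} is a graded
space $W=\bigoplus_{k\in\frac12\Z,\,k\ge0}W(k)$ with operators $v_n$, for
$v\in V$ and $n\in\half\Z$, which depend linearly on $v$ and satisfy the
following conditions. The operator $v_n$ vanishes if $v\in V^+$ and $n\notin\Z$,
or if $v\in V^-$ and $n\in\Z$. We have $\one_n=\delta_{n,-1}$, and
$v_nW(k)\subset W(k+\wt v-n-1)$ for homogeneous $v$. Finally, the twisted Jacobi
identity
\begin{equation}\label{jacobi}
\sum_{i\ge0}\binom mi(u_{l+i}v)_{m+n-i}
=\sum_{i\ge0}(-1)^i\binom li\bigl(u_{m+l-i}v_{n+i}-(-1)^lv_{n+l-i}u_{m+i}\bigr)
\end{equation}
holds for $l\in\Z$, whenever $u\in V^+$ and $m\in\Z$, or $u\in V^-$ and
$m\in\Z+\half$. A standard consequence is
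\begin{equation}\label{weight}
[L(0),v_n]=(\wt v-n-1)v_n .
\end{equation}
The module is \emph{ordinary} if $L(0)$ is diagonalizable with
finite-dimensional eigenspaces, and its eigenvalues are bounded below in each
coset of $\half\Z$. One calls $V$ \emph{$\theta$-rational} if every admissible
$\theta$-twisted module is a direct sum of irreducible ones.

For homogeneous $u\in V^+$ and $v\in V$, set
\[
u\circ v=\Res_z\frac{(1+z)^{\wt u}}{z^2}Y(u,z)v,\qquad
u*v=\Res_z\frac{(1+z)^{\wt u}}{z}Y(u,z)v .
\]
For homogeneous $u\in V^-$, set $u*v=0$ and
\begin{equation}\label{circ}
u\circ v=\Res_z\frac{(1+z)^{\wt u-1/2}}{z}Y(u,z)v
=u_{-1}v+\sum_{j\ge1}\binom{\wt u-\half}{j}u_{j-1}v .
\end{equation}
Let $O_\theta(V)$ be the span of all the $u\circ v$, and put
$A_\theta(V)=V/O_\theta(V)$. The \emph{vacuum space} $\Omega(W)$ consists of the
vectors killed by all $v_n$ with $v$ homogeneous and $n>\wt v-1$. The zero mode
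$o(v)=v_{\wt v-1}$ is extended linearly to all $v\in V$.

\begin{theorem}[\cite{DLM}]\label{tDLM}
The product $*$ makes $A_\theta(V)$ an associative algebra. For each admissible
$\theta$-twisted module $W$, the map $v\mapsto o(v)$ induces a representation of
$A_\theta(V)$ on $\Omega(W)$.
\end{theorem}

The \emph{twisted Heisenberg algebra} has generators $h(n)$, for $h\in\fh$ and
$n\in\Z+\half$, and relations $[h(m),h'(n)]=m\la h,h'\ra\delta_{m+n,0}$. Its Fock
space $F=\bigoplus_kF(k)$ is the symmetric algebra on the $h(-n)$ with $n>0$,
where $h(-n)$ has degree $n$.

\begin{theorem}[{\cite[Theorem 1.7.3]{FLM}}]\label{tSvN}
Let $W$ be a module for the twisted Heisenberg algebra, with a grading that is
bounded below and is lowered by $n$ under $h(n)$. Let $W^0$ be the joint kernel
of the $h(n)$ with $n>0$. Then the natural map $F\otimes W^0\to W$ is an
isomorphism of Heisenberg modules.
\end{theorem}

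\subsection{The modules $V_L^T$}

The set $K=\{\theta(a)a^{-1}\mid a\in\hat L\}$ is a central subgroup of $\hat L$
that maps isomorphically onto $2L$. So $\hat L/K$ has order $2^{d+1}$. Let $I$ be
the ideal of $\C[\hat L/K]$ generated by $(-1)K+1$, and put
\[
B=\C[\hat L/K]/I .
\]
This algebra has dimension $2^d$ and is semisimple by Maschke's theorem. Its
simple modules are the irreducible $\hat L/K$-modules on which $(-1)K$ acts as
$-1$. They are indexed by their central characters $\chi$ and denoted by
$T_\chi$ \cite[Proposition 7.4.8]{FLM}.

\begin{theorem}[{\cite[Chapter 9]{FLM}}]\label{tFLM}
For each $T_\chi$, the space $V_L^{T_\chi}=F\otimes T_\chi$, graded by the degree
in $F$, is an irreducible ordinary $\theta$-twisted $V_L$-module. The modes of
$h\in\fh$ are the operators $h(n)$ on $F$, and the vertex operator of $\iota(a)$
is
\[
2^{-\la\bar a,\bar a\ra}z^{-\la\bar a,\bar a\ra/2}
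\exp\Bigl(\sum_{n>0}\frac{\bar a(-n)}{n}z^n\Bigr)
\exp\Bigl(-\sum_{n>0}\frac{\bar a(n)}{n}z^{-n}\Bigr)\otimes a ,
\]
where $n$ runs over $\Z+\half$.
\end{theorem}

Taking direct sums, we get an admissible module $V_L^T=F\otimes T$ for every
$B$-module $T$. Its vacuum space is $T=F(0)\otimes T$, and the displayed formula
shows that
\begin{equation}\label{top}
o(\iota(a))=2^{-\la\bar a,\bar a\ra}\,a\qquad\text{on }T .
\end{equation}

\subsection{The algebra $A_\theta(V_L)$}

Choose a vector of minimal length in each coset of $2L$ in $L$, and let $S$ be
the span of the corresponding $2^d$ vectors $e^\mu$.

\begin{lemma}\label{lspan}
We have $V=S+O_\theta(V)$.
\end{lemma}

\begin{proof}
Let $C$ be the span of all $u_{-1}v$ with $u\in V^-$ and $v\in V$. We first show
that $V=S+C$. Since $L(-1)V^-\subset V^-$ and $(L(-1)u)_{-n}=nu_{-n-1}$, the space
$C$ contains $u_{-n}v$ for all $u\in V^-$ and $n\ge1$. Taking $u\in\fh$ gives
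\begin{equation}\label{osc}
V(\lambda)\subset\C e^\lambda+C\qquad(\lambda\in L).
\end{equation}
Given $\lambda\in L$, let $\mu$ be the chosen vector in $\lambda+2L$. Put
$\beta=(\lambda-\mu)/2$ and $\gamma=(\lambda+\mu)/2$. Both lie in $L$, and
\[
p=\la\beta,\gamma\ra=\tfrac14\bigl(\la\lambda,\lambda\ra-\la\mu,\mu\ra\bigr)\ge0 .
\]
Since $e^\beta-\theta e^\beta\in V^-$, the space $C$ contains the vector
\[
(e^\beta-\theta e^\beta)_{-p-1}e^\gamma=\pm e^\lambda-(\theta e^\beta)_{-p-1}e^\gamma ,
\]
where we have used \eqref{ope}. The last term lies in $V(\gamma-\beta)=V(\mu)$.
So $e^\lambda\in\C e^\mu+C$ by \eqref{osc}, and $V=S+C$ follows.

Both $S$ and $C$ are graded by weight. For homogeneous $u\in V^-$ and $v\in V$,
equation \eqref{circ} shows that $u_{-1}v$ is congruent modulo $O_\theta(V)$ to a
sum of vectors of smaller weight. Hence
$V_m\subset S+O_\theta(V)+\sum_{j<m}V_j$, and the lemma follows by induction on
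$m$.
\end{proof}

\begin{proposition}\label{palg}
There is an algebra isomorphism $A_\theta(V)\to B$ that sends the class of
$\iota(a)$ to $2^{-\la\bar a,\bar a\ra}a$. Under it, the action of $A_\theta(V)$
on $\Omega(V_L^T)=T$ is the given action of $B$.
\end{proposition}

\begin{proof}
Take for $T$ the left regular module $B$. Theorem \ref{tDLM} gives a
homomorphism $A_\theta(V)\to\End(B)$. By \eqref{top}, its image contains the
algebra of left multiplications, which is a copy of $B$ and has dimension $2^d$.
But $\dim A_\theta(V)\le2^d$ by Lemma \ref{lspan}. So the homomorphism is an
isomorphism onto this copy of $B$. The last assertion follows from \eqref{top},
because the classes of the $\iota(a)$ span $A_\theta(V)$.
\end{proof}

\subsection{Classification and complete reducibility}

Let $W$ be any admissible $\theta$-twisted module. The case $l=0$ of
\eqref{jacobi} gives
\begin{equation}\label{comm}
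[h(m),v_n]=\sum_{i\ge0}\binom mi(h(i)v)_{m+n-i}
\qquad(h\in\fh,\ m\in\Z+\half).
\end{equation}
Taking $v\in\fh$, we see that $W$ is a module for the twisted Heisenberg
algebra.

\begin{lemma}\label{lfock}
As a Heisenberg module, $W=F\otimes\Omega(W)$. The operator $L(0)$ acts on
$F(k)\otimes\Omega(W)$ as $k+d/16$.
\end{lemma}

\begin{proof}
By Theorem \ref{tSvN}, $W=F\otimes W^0$. In \eqref{jacobi} take $u=v=h^i$, $l=-1$
and $m=n=\half$. Since $\binom{1/2}{2}=-\frac18$, summing over the basis
$\{h^i\}$ gives
\[
L(0)=\frac d{16}+\sum_{i=1}^d\ \sum_{r\in\Z+\frac12,\ r>0}h^i(-r)h^i(r).
\]
So $L(0)$ acts on $F(k)\otimes W^0$ as $k+d/16$. By \eqref{weight}, a mode $v_n$
with $n>\wt v-1$ lowers the eigenvalue of $L(0)$, and therefore kills $W^0$. Thus
$W^0\subset\Omega(W)$. The opposite inclusion is clear.
\end{proof}

\begin{proposition}\label{puniq}
Regard $T=\Omega(W)$ as a $B$-module by Theorem \ref{tDLM} and Proposition
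\ref{palg}. Then $W\cong V_L^T$.
\end{proposition}

\begin{proof}
By Lemma \ref{lfock}, both $W$ and $V_L^T$ are module structures on
$F\otimes T$, with the same operators $h(m)$ and $L(0)$. By Proposition
\ref{palg} they have the same zero modes on $T$. For $k\in\half\Z$, let $\cD_k$ be
the span of the differences between the two actions of $v_n$, where $v$ is
homogeneous and $\wt v-n-1=k$. We must show that every $\cD_k$ is zero. By
\eqref{weight} and \eqref{comm},
\[
\cD_kT\subset F(k)\otimes T,\qquad[h(m),\cD_k]\subset\cD_{k-m}.
\]

We prove $\cD_kT=0$ by induction on $k$. For $k<0$ this holds since $F(k)=0$, and
for $k=0$ since the zero modes agree. Let $k>0$, $D\in\cD_k$ and $t\in T$. For
every $m>0$ we have
\[
h(m)Dt=[h(m),D]t\in\cD_{k-m}T=0 .
\]
So $Dt$ lies in $T$ as well as in $F(k)\otimes T$, and $Dt=0$.

The joint kernel of all the $\cD_k$ thus contains $T$. It is stable under every
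$h(m)$, because $[h(m),\cD_k]\subset\cD_{k-m}$. Hence it is all of $F\otimes T$.
\end{proof}

We can now prove the second theorem of Dong and Nagatomo.

\begin{theorem}\label{tB}
Let $L$ be a positive definite even lattice.

(1) The algebra $A_\theta(V_L)$ is isomorphic to $\C[\hat L/K]/I$. In particular
it is finite-dimensional and semisimple.

(2) The $V_L^{T_\chi}$ form a complete list of inequivalent irreducible
admissible $\theta$-twisted $V_L$-modules. In particular every such module is
ordinary.

(3) The vertex operator algebra $V_L$ is $\theta$-rational.
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{palg}. Let $W$ be an admissible $\theta$-twisted
module. Its vacuum space is the direct sum of the $B$-modules
$\Omega(W)\cap W(k)$, and each of these is a direct sum of modules $T_\chi$
because $B$ is semisimple. By Proposition \ref{puniq}, $W$ is then a direct sum
of graded submodules isomorphic to the $V_L^{T_\chi}$. These are irreducible and
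ordinary by Theorem \ref{tFLM}. They are inequivalent because their vacuum spaces
$T_\chi$ are. This proves (2) and (3).
\end{proof}

\end{document}
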